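\documentclass{amsart}
\usepackage{amsmath, amssymb}

\numberwithin{equation}{section}

\def\<{\langle}
\def\>{\rangle}
\def\DD{{\mathcal D}}
\def\EE{{\mathcal E}}
\def\HH{{\mathcal H}}
\def\KK{{\mathcal K}}
\def\LL{{\mathcal L}}
\def\MM{{\mathcal M}}
\def\NN{{\mathcal N}}
\def\XX{{\mathcal X}}
\def\YY{{\mathcal Y}}
\def\ZZ{{\mathcal Z}}
\def\bbC{\mathbb{C}}
\def\bbD{\mathbb{D}}
\def\bbR{\mathbb{R}}
\def\bbT{\mathbb{T}}
\def\HHH{\mathfrak{H}}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\title{Numerical ranges of unitary dilations, without closures}
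\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Halmos asked whether the numerical range of a contraction is the intersection of the numerical ranges of its unitary dilations. This is known to be false as stated and true after taking closures. We determine the intersection itself, for every contraction and for numerical ranges of every rank, and show that three one-parameter families of dilations of the least possible codimension suffice. The proof rests on a formula for the smallest dimension of the spectral subspace that a unitary dilation can have on a given arc.
\end{abstract}

\maketitle

\section{Introduction}

Let $\HH\ne\{0\}$ be a separable Hilbert space and $T\in\LL(\HH)$ a contraction. We write $W(T)=\{\<Tx,x\>:\|x\|=1\}$ for its numerical range. More generally, for $1\le k\le\infty$, the \emph{rank-$k$ numerical range} $\Lambda_k(T)$ consists of those $z\in\bbC$ for which $PTP=zP$ for some orthogonal projection $P$ of rank $k$; thus $\Lambda_1(T)=W(T)$. A \emph{unitary dilation} of $T$ is a unitary operator $U$ on a space $\KK\supset\HH$ with $T=P_\HH U|\HH$. We call it \emph{economical} if $\dim(\KK\ominus\HH)$ is as small as possible. Put $D_T=(I-T^*T)^{1/2}$ and $\DD_T=\overline{\ran D_T}$. When $\dim\DD_T=\dim\DD_{T^*}=N<\infty$, the economical dilations are those with $\dim(\KK\ominus\HH)=N$, known as \emph{$N$-dilations}.

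The object of this paper is the set
\[
\HHH_k(T):=\bigcap\{\Lambda_k(U): U\text{ is a unitary dilation of }T\},
\]
which obviously contains $\Lambda_k(T)$. Halmos \cite{Halmos} asked whether $\HHH_1(T)=W(T)$, and Durszt \cite{Durszt} answered with a normal counterexample. Choi and Li \cite{CL} later proved that the identity is restored by taking closures:
\begin{equation}\label{eq:closed}
\overline{W(T)}=\bigcap_U\overline{W(U)}.
\end{equation}
For matrices, economical dilations are enough in \eqref{eq:closed}; see Gau and Wu \cite{GW} and Gau, Li and Wu \cite{GLW}. Benhida, Gorkin and Timotin \cite{BGT} extended this to $C_0(N)$ contractions, that is, to those with both defect indices equal to $N$ and with $T^n,T^{*n}\to0$ strongly. They conjectured that the condition on the powers is superfluous. The conjecture was proved by Bercovici and Timotin \cite{BT}, and Dey and Mukherjee \cite{DM2} obtained the analogues of \cite{CL} and \cite{BT} for $\overline{\Lambda_k(T)}$.

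In infinite dimension these theorems do not say which boundary points of the numerical range lie in every $W(U)$, and this is exactly what is at stake in Halmos' question. The normal contractions with $\HHH_1(T)=W(T)$ were characterized by Wu \cite{Wu}. Dey and Mukherjee \cite{DM1} did the same for $\HHH_k(T)=\Lambda_k(T)$, and left the nonnormal case as a conjecture.

We compute $\HHH_k(T)$ for all $T$ and all $k$. To each oriented chord of the unit circle $\bbT$, with endpoints $a,b$, we attach three numbers $\kappa,s_a,s_b$, read off from $T$ alone (Definition~\ref{de:numbers}). Theorem~\ref{th:main} says that a point $z$ of the open disc $\bbD$ belongs to $\HHH_k(T)$ if and only if
\[
\kappa+\min\{s_a,s_b\}\ge k\quad\text{for every chord through }z.
\]
It also says that the intersection does not change if one keeps only three families of economical dilations, indexed by $\bbT$ and independent of $k$. The main theorems of \cite{CL, BGT, BT}, and those of \cite{DM2} for finite $k$, follow from the same construction (Corollary~\ref{co:closed}).

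The tools come from the extension theory of semibounded operators. We use the Friedrichs extension, whose extremal role goes back to Kre\u\i n \cite{Krein}. The condition $s_b=0$ is a form of the positive closability of Ando and Nishio \cite{AN}. Extensions with the least number of negative eigenvalues are studied in detail by Baidiuk and Hassi \cite{BH}. What has to be added is an exact count of the eigenvalues that are forced at the ends of an arc.

Section~\ref{se:prelim} contains preliminaries. In Section~\ref{se:dilations} we construct the dilations and solve the extremal problem for arcs (Theorem~\ref{th:arcs}). The main result is in Section~\ref{se:main}. Section~\ref{se:geometry} describes $\HHH_1(T)$ geometrically, and shows by examples that the closures cannot be deleted from the theorem of \cite{BGT}. In the last section we show, among other things, that the intersection property fails for matricial ranges.

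\section{Preliminaries}\label{se:prelim}

Dimensions take values in $\{0,1,\dots,\infty\}$. If $A$ is unitary or selfadjoint, with spectral measure $E_A$, we write $\nu_A(J)=\dim\ran E_A(J)$. We will use the min--max principle in the following form. Suppose $A$ is selfadjoint and bounded below, and $\mathfrak a$ is its closed form. Then $\nu_A((-\infty,\lambda))$, respectively $\nu_A((-\infty,\lambda])$, is the supremum of the dimensions of the subspaces of $\dom\mathfrak a$ on which $\mathfrak a-\lambda$ is negative definite, respectively nonpositive.

\subsection{Arcs and chords}

The letters $a,b,c$ denote points of $\bbT$. For $a\ne b$, the open arc running counterclockwise from $a$ to $b$ is denoted by $(a,b)$; the meaning of $(a,b]$, $[a,b)$, $[a,b]$ is then clear. The \emph{chord} $ab$ is the open segment with these endpoints, oriented from $a$ to $b$. Write $a=e^{i\alpha}$ and $b=e^{i(\alpha+2\delta)}$ with $0<\delta<\pi$, and let $m=e^{i(\alpha+\delta)}$ be the midpoint of the arc. The real affine function
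\[
\ell_{ab}(z)=\cos\delta-\re(\bar m z)
\]
vanishes on the chord, is negative on $(a,b)$, and is positive on $(b,a)$. Note that $\ell_{ba}=-\ell_{ab}$.

The Cayley transform
\[
\varphi_a(\zeta)=-i\,\frac{\zeta+a}{\zeta-a},\qquad \varphi_a(e^{i(\alpha+2u)})=-\cot u,
\]
increases from $-\infty$ to $+\infty$ as $\zeta$ goes once around $\bbT$ counterclockwise, starting from~$a$. With $\gamma=2/\sin\delta>0$, we have on $\bbT$
\begin{equation}\label{eq:cayley}
\big(\varphi_a(\zeta)-\varphi_a(b)\big)|\zeta-a|^2=\gamma\,\ell_{ab}(\zeta)=\big(\varphi_b(a)-\varphi_b(\zeta)\big)|\zeta-b|^2 .
\end{equation}
Indeed, the first equality reads
\[
(\cot\delta-\cot u)\,4\sin^2u=\gamma\big(\cos\delta-\cos(2u-\delta)\big),
\]
and the second is the first for the chord $ba$.

\subsection{Three numbers attached to a chord}

For a contraction $T$, set
\[
G_{ab}=\ell_{ab}(T)=(\cos\delta)I-\re(\bar mT),\qquad R_a=\big(2I-2\re(\bar aT)\big)^{1/2}.
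\]
If $U$ is any unitary dilation of $T$ and $x\in\HH$, then
\begin{equation}\label{eq:any dilation}
\<\ell_{ab}(U)x,x\>=\<G_{ab}x,x\>,\qquad \|(U-a)x\|=\|R_ax\|.
\end{equation}

\begin{definition}\label{de:numbers}
Fix a chord $ab$ and write $G=G_{ab}$. We define $\kappa=\nu_G((-\infty,0))$ and
\begin{align*}
s_b&=\dim\{v\in\HH: R_av\in\ran|G|^{1/2}\}^\perp,\\
s_a&=\dim\{v\in\HH: R_bv\in\ran|G|^{1/2}\}^\perp .
\end{align*}
All three numbers depend on the chord. We also put $n_a=\dim\ker(T-a)$.
\end{definition}

The interchange of $a$ and $b$ is intentional: $s_b$ will turn out to be the multiplicity of an eigenvalue at $b$. In the language of Ando's Lebesgue decomposition \cite{Ando}, $s_b$ is the rank of the singular part of $R_a^2$ with respect to $|G|$. We need only the next lemma, and of course its counterpart for $s_a$.

\begin{lemma}\label{le:singular}
The number $s_b$ is the dimension of the space $\NN$ of all limits of convergent sequences $(R_ax_n)$ such that $\<|G|x_n,x_n\>\to0$. In particular, $s_b\ge\dim R_a(\ker G)$. If $a\notin\sigma(T)$, then $s_b=\dim\ker G$.
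\end{lemma}

\begin{proof}
We have $y\in\NN$ if and only if $0\oplus y$ is in the closure of $\{|G|^{1/2}x\oplus R_ax:x\in\HH\}$. The orthogonal complement of this subspace is $\{u\oplus v:|G|^{1/2}u+R_av=0\}$. Hence $\NN=\{v:R_av\in\ran|G|^{1/2}\}^\perp$. Constant sequences give $\NN\supset R_a(\ker G)$. If $a\notin\sigma(T)$, the inequality $\|(T-a)x\|\le\|R_ax\|$ shows that $R_a$ is invertible. Then $(x_n)$ converges together with $(R_ax_n)$, and $\NN=R_a(\ker G)$.
\end{proof}

\subsection{Numerical ranges of unitary operators}

For a bounded selfadjoint operator $A$ and finite $k$, let $\lambda_k(A)$ be the supremum, over all $k$-dimensional subspaces $\MM$, of $\min\{\<Ax,x\>:x\in\MM,\ \|x\|=1\}$. If $X$ is a bounded operator on a space of dimension at least $k$, then
\begin{equation}\label{eq:li-sze}
\overline{\Lambda_k(X)}=\{z\in\bbC:\re(\bar mz)\le\lambda_k(\re(\bar mX))\text{ for all }m\in\bbT\}.
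\end{equation}
This is due to Li and Sze \cite{LS} for matrices, in which case $\Lambda_k(X)$ is closed, and to Li, Poon and Sze \cite[Theorem 2.1]{LPS} in general.

The following lemma is the unitary case of the main theorem of \cite{DM1}. We include a short proof, which covers finite dimensional spaces as well.

\begin{lemma}\label{le:unitary}
Let $U$ be unitary and $1\le k\le\infty$.
\begin{itemize}
\item[(i)] A point $z\in\bbT$ is in $\Lambda_k(U)$ if and only if $\dim\ker(U-z)\ge k$.
\item[(ii)] A point $z\in\bbD$ is in $\Lambda_k(U)$ if and only if $\nu_U((a,b])\ge k$ and $\nu_U([a,b))\ge k$ for every chord $ab$ through $z$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) is the equality case of the Cauchy--Schwarz inequality.

For (ii), suppose first that $U$ compresses to $zI$ on a $k$-dimensional subspace, and that $\nu_U(J)<k$, where $J$ is $(a,b]$ or $[a,b)$. The subspace contains a unit vector $x$ with $E_U(J)x=0$. The probability measure $\mu=\<E_U(\cdot)x,x\>$ has barycenter $z$, so $\int\ell_{ab}\,d\mu=0$. On $\bbT\setminus J$ the function $\ell_{ab}$ is nonnegative and has a single zero. Thus $\mu$ is a point mass, contradicting $z\in\bbD$.

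Conversely, assume the inequalities, with $k$ finite. For $a\in\bbT$, let $b(a)$ be the other end of the chord from $a$ through $z$; the map $a\mapsto b(a)$ is an orientation preserving homeomorphism of $\bbT$. Fix $a_0$, and put $b_0=b(a_0)$.

If $\nu_U((a_0,b_0))\ge k$, choose a $k$-dimensional subspace in the spectral subspace of a compact subarc. On it $\ell_{a\,b(a)}(U)\le0$ for all $a$ near $a_0$.

Otherwise, the part of $E_U$ in $(a_0,b_0)$ is carried by finitely many points. Choose $k$-dimensional subspaces of $\ran E_U((a_0,b_0])$ and of $\ran E_U([a_0,b_0))$. Then $\ell_{a\,b(a)}(U)\le0$ on the first subspace if $a$ is moved slightly counterclockwise from $a_0$, and on the second if it is moved slightly clockwise.

By compactness, finitely many subspaces serve for all $a\in\bbT$. The compression $X$ of $U$ to their span satisfies $\lambda_k(\re(\bar m(X-z)))\ge0$ for every $m\in\bbT$. By \eqref{eq:li-sze}, $z\in\Lambda_k(X)\subset\Lambda_k(U)$.

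If $k=\infty$, we now know that $z\in\Lambda_n(U)$ for all finite $n$. Given $x_1,\dots,x_n$, the relation $z\in\Lambda_{3n+1}(U)$ provides a unit vector $x_{n+1}$ with $\<Ux_{n+1},x_{n+1}\>=z$ that is orthogonal to $x_j,Ux_j,U^*x_j$ for $j\le n$. On the closed span of the resulting sequence, $U$ compresses to $zI$.
\end{proof}

\section{Extremal unitary dilations}\label{se:dilations}

Let $\KK_0=\HH\oplus\DD_T$, and define the isometry $V:\HH\to\KK_0$ by $Vx=Tx\oplus D_Tx$. We regard $\HH$ as a subspace of $\KK_0$, so that $V-a$ makes sense on $\HH$, and $\|(V-a)x\|=\|R_ax\|$. A unitary operator on $\KK_0$ that extends $V$ is a dilation of $T$. It is economical, because every unitary dilation $U$ satisfies $\|(I-P_\HH)Ux\|=\|D_Tx\|$ for $x\in\HH$.

\begin{proposition}\label{pr:friedrichs}
There are economical unitary dilations $U_a^+$, $U_a^-$ $(a\in\bbT)$ of $T$ such that, for every chord $ab$ and every unitary dilation $U$ of $T$,
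\begin{align}
\nu_U((a,b))&\ge\kappa=\nu_{U_a^+}((a,b))=\nu_{U_b^-}((a,b)),\label{eq:open}\\
\nu_U((a,b])&\ge\kappa+s_b=\nu_{U_a^+}((a,b]),\label{eq:right}\\
\nu_U([a,b))&\ge\kappa+s_a=\nu_{U_b^-}([a,b)).\label{eq:left}
\end{align}
If $\kappa<\infty$, then $U_a^+$ and $U_b^-$ act on $\KK_0$ and extend $V$.
\end{proposition}

\begin{proof}
A subspace of $\HH$ on which $G=G_{ab}$ is negative definite meets $\ker E_U((a,b))$ only in $0$, by \eqref{eq:any dilation}. This gives the inequality in \eqref{eq:open}. In particular, if $\kappa=\infty$, then \eqref{eq:open}--\eqref{eq:left} hold however the dilations are chosen. The rest of the proof has four steps.

\smallskip
{\bf Step 1. The construction.} Fix $a$, and let $\XX$ be the closure of $(V-a)\HH$ in $\KK_0$. Define a densely defined operator $S=S_a$ in $\XX$ by
\[
S(V-a)x=-iP_\XX(V+a)x,\qquad x\in\HH .
\]
This is legitimate: if $Vx=ax$, then $\<x,(V-a)x'\>=\bar a\<Vx,Vx'\>-\bar a\<x,x'\>=0$ for all $x'\in\HH$, so the right hand side vanishes. For $y=(V-a)x$ we have
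\begin{equation}\label{eq:form of S}
\<Sy,y\>=-2\im(\bar a\<Tx,x\>),\qquad\|y\|^2=2\|x\|^2-2\re(\bar a\<Tx,x\>).
\end{equation}
Thus $S$ is symmetric. Take $b\ne a$ and put $\lambda=\varphi_a(b)$. The first equality in \eqref{eq:cayley} says that
\[
-2\im(\bar a\zeta)-\lambda\big(2-2\re(\bar a\zeta)\big)=\gamma\,\ell_{ab}(\zeta).
\]
Both sides are real affine, so this holds for all $\zeta\in\bbC$. Together with \eqref{eq:form of S} and polarization, it yields
\begin{equation}\label{eq:S and G}
\<(S-\lambda)(V-a)x,(V-a)x'\>=\gamma\<Gx,x'\>,\qquad x,x'\in\HH .
\end{equation}

If $S$ is not bounded below, let $U_a^+$ be any economical unitary dilation. If it is, let $A$ be its Friedrichs extension \cite[VI.2.3]{Kato}. This is a selfadjoint extension of $S$ in $\XX$, bounded below, and $\dom S$ is a core for its closed form $\mathfrak a$. Define
\[
U_a^+=a(A-i)(A+i)^{-1}\oplus aI\quad\text{on }\KK_0=\XX\oplus\XX^\perp .
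\]
For $y=(V-a)x$ we have $P_\XX(V+a)x=iAy$, whence
\[
P_\XX x=\frac{i}{2a}(A+i)y,\qquad P_\XX Vx=\frac i2(A-i)y .
\]
Also $P_{\XX^\perp}Vx=aP_{\XX^\perp}x$. Therefore $U_a^+$ extends $V$. Since $A=\varphi_a(U_a^+|\XX)$,
\begin{equation}\label{eq:transfer}
\nu_{U_a^+}((a,b))=\nu_A((-\infty,\lambda)),\qquad\nu_{U_a^+}(\{b\})=\dim\ker(A-\lambda).
\end{equation}
Note that $U_a^+$ does not depend on $b$.

\smallskip
{\bf Step 2. The open arc.} Assume from now on that $\kappa<\infty$. Let $G_-$ be the negative part of $G$, so that $|G|=G+2G_-$. Choose orthonormal vectors $e_1,\dots,e_\kappa$ spanning $\ran G_-$, with $Ge_j=-g_je_j$ and $g_j>0$. Then
\begin{equation}\label{eq:negative part}
\<G_-x,x\>=\sum_{j=1}^\kappa g_j^{-1}|\<Gx,e_j\>|^2 .
\end{equation}
By \eqref{eq:S and G} and the symmetry of $S$,
\[
\gamma\<Gx,e_j\>=\<(V-a)x,(S-\lambda)(V-a)e_j\>.
\]
Hence $\<G_-x,x\>\le C\|(V-a)x\|^2$ for some constant $C$, and \eqref{eq:S and G} shows that $S$ is bounded below. So $A$ is defined.

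Since $\dom S$ is a core, a finite dimensional subspace on which $\mathfrak a-\lambda$ is negative definite can be replaced by one of the same dimension inside $\dom S$. By \eqref{eq:S and G}, that dimension is at most $\kappa$. Thus $\nu_{U_a^+}((a,b))\le\kappa$, and equality follows from the inequality in \eqref{eq:open}.

\smallskip
{\bf Step 3. The endpoint.} We claim that $y\in\ker(A-\lambda)$ if and only if there are $x_n\in\HH$ with
\begin{equation}\label{eq:sequence}
y_n:=(V-a)x_n\to y,\qquad\<|G|x_n,x_n\>\to0 .
\end{equation}
Suppose \eqref{eq:sequence} holds. By \eqref{eq:S and G},
\[
|\<(S-\lambda)(y_n-y_p),y_n-y_p\>|\le\gamma\,\big\||G|^{1/2}(x_n-x_p)\big\|^2\to0\qquad(n,p\to\infty).
\]
So $y\in\dom\mathfrak a$ and $y_n\to y$ in the form norm. Since $Gx_n\to0$, we get
\[
(\mathfrak a-\lambda)[y,(V-a)x']=\lim_n\gamma\<Gx_n,x'\>=0\qquad(x'\in\HH).
\]
As $\dom S$ is a core, $y\in\ker(A-\lambda)$.

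Conversely, let $y\in\ker(A-\lambda)$, and choose $y_n=(V-a)x_n$ tending to $y$ in the form norm. By \eqref{eq:S and G}, $\<Gx_n,x_n\>\to0$ and $\<Gx_n,e_j\>\to0$ for each $j$. Then \eqref{eq:negative part} gives $\<G_-x_n,x_n\>\to0$, and \eqref{eq:sequence} follows.

The map $(V-a)x\mapsto R_ax$ is isometric. By the claim, its extension to $\XX$ carries $\ker(A-\lambda)$ onto the space $\NN$ of Lemma~\ref{le:singular}. In view of \eqref{eq:transfer}, the equality in \eqref{eq:right} is proved.

\smallskip
{\bf Step 4. Minimality.} Let $U$ be a unitary dilation with $\nu_U((a,b])<\infty$. On $\XX'=\ker(U-a)^\perp$ consider the selfadjoint operator $B=\varphi_a(U|\XX')$. It is bounded below, since $\nu_B((-\infty,\lambda])=\nu_U((a,b])$ is finite. By \eqref{eq:any dilation}, the formula $Q(V-a)x=(U-a)x$ defines an isometry $Q:\XX\to\XX'$. For $y=(V-a)x$ we have $Qy\in\dom B$ and
\[
\<BQy,Qy\>=\<-i(U+a)x,(U-a)x\>=-2\im(\bar a\<Tx,x\>)=\<Sy,y\>.
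\]
Passing to closures, $Q$ maps $\dom\mathfrak a$ into the form domain of $B$ and preserves the forms. The min--max principle gives $\nu_B((-\infty,\lambda])\ge\nu_A((-\infty,\lambda])=\kappa+s_b$. This completes the proof of \eqref{eq:right}.

\smallskip
Finally, $U_b^-$ is obtained by reversing the orientation. If $-S_b$ is bounded below, with Friedrichs extension $-A'$, put $U_b^-=b(A'-i)(A'+i)^{-1}\oplus bI$; otherwise take any economical unitary dilation. The four steps apply with $-S_b$, $-\varphi_b$, $R_b$ in place of $S_a$, $\varphi_a$, $R_a$, using the second equality in \eqref{eq:cayley}.
\end{proof}

A third family takes care of single points.

\begin{lemma}\label{le:point}
Every unitary dilation $U$ of $T$ satisfies $\ker(U-a)\cap\HH=\ker(T-a)$. For each $a\in\bbT$ there is an economical unitary dilation $U_a^0$ with $\ker(U_a^0-a)=\ker(T-a)$.
\end{lemma}

\begin{proof}
The first statement holds because $Tx=ax$ forces $\|P_\HH Ux\|=\|Ux\|$.

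Let $U$ be an economical unitary dilation on $\HH\oplus\EE$; the space $\EE$ is separable. For $\omega\in\bbT$, the operator $U_\omega=U(I\oplus\omega I)$ is again an economical unitary dilation. Suppose $x\oplus e\in\ker(U_\omega-a)$ and $x'\oplus e'\in\ker(U_{\omega'}-a)$. Since $U$ preserves inner products,
\[
\<x,x'\>+\omega\overline{\omega'}\<e,e'\>=\<x,x'\>+\<e,e'\>.
\]
So $e\perp e'$ if $\omega\ne\omega'$. Consequently $\ker(U_\omega-a)\subset\HH$ for all but countably many $\omega$, and any of the remaining $U_\omega$ may serve as $U_a^0$.
\end{proof}

We can now solve the extremal problem for arcs of all four types.

\begin{theorem}\label{th:arcs}
Let $T$ be a contraction and $a\ne b$. The minimum of $\nu_U(J)$ over all unitary dilations $U$ of $T$ is
\[
\begin{cases}
\kappa&\text{if }J=(a,b),\\
\kappa+s_b&\text{if }J=(a,b],\\
\kappa+s_a&\text{if }J=[a,b),\\
\kappa+\max\{s_a+n_b,\ s_b+n_a\}&\text{if }J=[a,b].
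\end{cases}
\]
In each case it is attained by an economical dilation.
\end{theorem}

\begin{proof}
Only the closed arc remains. The lower bound follows from \eqref{eq:right}, \eqref{eq:left} and Lemma~\ref{le:point}. To attain it, we may assume that it is finite. Then $U^+=U_a^+$ and $U^-=U_b^-$ are unitary extensions of $V$ to $\KK_0$, and the spectrum of each in $(a,b)$ consists of $\kappa$ eigenvalues, counted with multiplicity.

Take a $\kappa$-dimensional subspace $\HH_0\subset\HH$ on which $G_{ab}$ is negative definite. Choose $c\in(a,b)$ so close to $a$ that $G_{cb}$ is also negative definite on $\HH_0$, and that $(a,c]$ misses the spectra of $U^\pm$. Let $\psi$ be the increasing real affine function of $\varphi_c$ with $\psi(b)=-1$ and $\psi(a)=1$. It maps $(c,b)$ onto $(-\infty,-1)$ and $(a,c)$ onto $(1,\infty)$. The operators $A^\pm=\psi(U^\pm)$ are therefore bounded and selfadjoint, with
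\[
A^\pm\le I,\qquad\nu_{A^\pm}((-\infty,-1))=\kappa .
\]

Write $\psi(\zeta)=(p\zeta+q)/(\zeta-c)$; here $p\notin\bbR$ and $q+pc\ne0$. Both $A^+$ and $A^-$ send $(V-c)x$ to $(pV+q)x$, so they coincide on the closed subspace $\YY=(V-c)\HH$. Suppose $B$ is any bounded selfadjoint operator on $\KK_0$ that agrees with them on $\YY$. For $y=(V-c)x$ we have
\[
(B-p)y=(q+pc)x,\qquad(cB+q)y=(q+pc)Vx.
\]
Hence the unitary operator $U=\psi^{-1}(B)=(cB+q)(B-p)^{-1}$ extends $V$, and
\begin{equation}\label{eq:count}
\nu_U([a,b])=\nu_B([1,\infty))+\nu_B((-\infty,-1]).
\end{equation}

To choose $B$, consider the spaces
\[
\ZZ_a=\ker(U^--a)=\ker(I-A^-),\qquad\ZZ_b=\ker(U^+-b)=\ker(I+A^+),
\]
of dimensions $s_a$ and $s_b$. For $x\in\HH$, the vector $(U^--c)x$ is in $\ZZ_a$ exactly when $x$ is. So $\dim(\ZZ_a\cap\YY)=n_a$, and likewise $\dim(\ZZ_b\cap\YY)=n_b$. The projections of $\ZZ_a$ and $\ZZ_b$ into $\YY^\perp$ thus have dimensions $s_a-n_a$ and $s_b-n_b$. Let $r$ be the larger of the two. In the sum of these two projected spaces, a generic subspace of codimension $r$ meets each of them only in $0$. Let $F$ be the orthogonal projection onto its orthogonal complement in that sum. Then $F$ has rank $r$, vanishes on $\YY$, and satisfies
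\[
\dim(\ZZ_a\cap\ker F)=n_a,\qquad\dim(\ZZ_b\cap\ker F)=n_b .
\]
We take $B=\frac12(A^++A^-)+F$.

On $\ker F$ the form of $I-B$ is nonnegative, and it can vanish only on $\ZZ_a\cap\ker F$. It is therefore positive definite on a subspace of codimension $r+n_a$, whence
\begin{equation}\label{eq:count1}
\nu_B([1,\infty))\le r+n_a .
\end{equation}

Next put $\MM=(V-c)\HH_0\subset\YY$. By \eqref{eq:cayley} for the chord $cb$, both $I+A^\pm$ are negative definite on this $\kappa$-dimensional space. They also coincide on it, so $\MM'=((I+A^\pm)\MM)^\perp$ does not depend on the sign, and $\KK_0$ is the direct sum of $\MM$ and $\MM'$. The forms of $I+A^\pm$ are nonnegative on $\MM'$, since otherwise one of them would be negative definite on a space of dimension $\kappa+1$. So the form of $I+B$ is nonnegative on $\MM'$.

If it vanishes at $y\in\MM'$, then $Fy=0$ and $\<(I+A^+)y,y\>=0$. By the Cauchy--Schwarz inequality, $(I+A^+)y$ is orthogonal to $\MM'$. It is also orthogonal to $\MM$, and so $y\in\ZZ_b\cap\ker F$. Thus $I+B$ is positive definite on a subspace of codimension at most $\kappa+n_b$, and
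\begin{equation}\label{eq:count2}
\nu_B((-\infty,-1])\le\kappa+n_b .
\end{equation}
Since $r+n_a+n_b=\max\{s_a+n_b,s_b+n_a\}$, the theorem follows from \eqref{eq:count}, \eqref{eq:count1} and \eqref{eq:count2}.
\end{proof}

The first line of the theorem, for $\kappa=0$, is the constrained dilation theorem of Choi and Li: if $W(T)$ lies in a closed half-plane, so does $W(U)$ for some $U$. For general $\kappa$, the value in the first line is essentially contained in \cite{GLW, DM2}. The last line settles the corresponding question for open half-planes.

\begin{corollary}\label{co:open half-plane}
A contraction $T$ has a unitary dilation $U$ with $W(U)\subset\{\ell_{ab}>0\}$ if and only if $G_{ab}\ge0$ and $s_a=s_b=0$. In this case $U$ can be chosen economical.
\end{corollary}

\begin{proof}
The inclusion is equivalent to $\nu_U([a,b])=0$. Moreover, if $\kappa=s_a=s_b=0$, then $n_a=n_b=0$ by Proposition~\ref{pr:friedrichs} and Lemma~\ref{le:point}.
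\end{proof}

\section{The main result}\label{se:main}

\begin{theorem}\label{th:main}
Let $T$ be a contraction and $1\le k\le\infty$.
\begin{itemize}
\item[(i)] A point $z\in\bbT$ belongs to $\HHH_k(T)$ if and only if $\dim\ker(T-z)\ge k$.
\item[(ii)] A point $z\in\bbD$ belongs to $\HHH_k(T)$ if and only if $\kappa+\min\{s_a,s_b\}\ge k$ for every chord $ab$ through $z$.
\item[(iii)] We have
\[
\HHH_k(T)=\bigcap_{a\in\bbT}\big(\Lambda_k(U_a^+)\cap\Lambda_k(U_a^-)\cap\Lambda_k(U_a^0)\big).
\]
In particular, if both defect indices of $T$ equal $N<\infty$, then the intersection of the sets $\Lambda_k(U)$ over the unitary $N$-dilations is the same as over all unitary dilations.
\end{itemize}
\end{theorem}

\begin{proof}
All the sets involved lie in $\overline\bbD$. Let $z\in\bbT$. If $\dim\ker(T-z)\ge k$, then $z\in\Lambda_k(T)\subset\HHH_k(T)$. If not, then $z\notin\Lambda_k(U_z^0)$, by Lemmas~\ref{le:unitary}(i) and~\ref{le:point}.

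Let $z\in\bbD$. Suppose the condition in (ii) holds. By \eqref{eq:right} and \eqref{eq:left}, every unitary dilation $U$ satisfies $\nu_U((a,b])\ge k$ and $\nu_U([a,b))\ge k$ for all chords through $z$. Lemma~\ref{le:unitary}(ii) gives $z\in\Lambda_k(U)$. Suppose the condition fails for a chord $ab$. Then $\nu_{U_a^+}((a,b])<k$ or $\nu_{U_b^-}([a,b))<k$, and by the same lemma $z\notin\Lambda_k(U_a^+)\cap\Lambda_k(U_b^-)$.

This proves (i) and (ii). Each excluded point has been excluded by a member of the three families, which proves (iii).
\end{proof}

For closures, the family $U_a^+$ alone is sufficient. The next corollary recovers \eqref{eq:closed} and the results of \cite{BGT, BT, DM2} quoted in the introduction (for finite $k$), with no assumption on the defect indices and with the same dilations for all ranks.

\begin{corollary}\label{co:closed}
If $k$ is finite and $k\le\dim\HH$, then
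\[
\overline{\Lambda_k(T)}=\bigcap_{a\in\bbT}\overline{\Lambda_k(U_a^+)}.
\]
Moreover, every open half-plane containing $\overline{W(T)}$ contains $\overline{W(U_a^+)}$ for some $a$.
\end{corollary}

\begin{proof}
Let $m\in\bbT$ and $\lambda_k(\re(\bar mT))<h<1$. The set $\{\zeta\in\bbT:\re(\bar m\zeta)>h\}$ is an arc $(a,b)$ with $\kappa<k$. By \eqref{eq:open}, every $k$-dimensional subspace contains a unit vector annihilated by $E_{U_a^+}((a,b))$. Hence $\Lambda_k(U_a^+)\subset\{z:\re(\bar mz)\le h\}$. The first assertion now follows from \eqref{eq:li-sze}. The second follows from the case $k=1$, being trivial for a half-plane that contains $\overline\bbD$.
\end{proof}

The criterion becomes particularly simple when $T$ has no spectrum on the circle.

\begin{corollary}\label{co:strict}
Suppose $\sigma(T)\cap\bbT=\emptyset$, as happens when $\|T\|<1$. Then, for $1\le k\le\infty$,
\[
\HHH_k(T)=\{z\in\bbC:\nu_{\re(\bar m(T-z))}([0,\infty))\ge k\text{ for all }m\in\bbT\}.
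\]
\end{corollary}

\begin{proof}
Neither side contains a point with $|z|\ge1$; for the right hand side, take $m=z/|z|$. For a chord through $z\in\bbD$ we have $G=-\re(\bar m(T-z))$. By Lemma~\ref{le:singular}, $s_a=s_b=\dim\ker G$, and so $\kappa+\min\{s_a,s_b\}=\nu_G((-\infty,0])$.
\end{proof}

\section{The classical numerical range}\label{se:geometry}

We now take $k=1$ and assume that $T$ has no eigenvalue on $\bbT$. This covers all completely nonunitary contractions, and it implies $W(T)\subset\bbD$. Denote by $\widehat W(T)$ the intersection of all \emph{open} half-planes containing $W(T)$. Call a chord $ab$ \emph{exceptional} if $W(T)\subset\{\ell_{ab}>0\}$ but $s_a$ and $s_b$ are both nonzero.

\begin{theorem}\label{th:geometry}
Let $T$ be a contraction without eigenvalues on $\bbT$.
\begin{itemize}
\item[(i)] Both endpoints of an exceptional chord lie in $\sigma(T)$, so the chord is contained in the boundary of $W(T)$. If $\dim\DD_T\le1$, there are no exceptional chords.
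\item[(ii)] $\HHH_1(T)$ is the union of $\widehat W(T)$ and the exceptional chords.
\end{itemize}
Consequently, $W(T)=\HHH_1(T)$ if and only if $W(T)$ is an intersection of open half-planes and no chord is exceptional.
\end{theorem}

\begin{proof}
The inclusion $W(T)\subset\{\ell_{ab}>0\}$ means that $G=G_{ab}$ is nonnegative and injective.

(i) If $a\notin\sigma(T)$, Lemma~\ref{le:singular} gives $s_b=\dim\ker G=0$; the same applies with $a$ and $b$ interchanged. So an exceptional chord has its endpoints in $\sigma(T)\subset\overline{W(T)}$.

Suppose $\dim\DD_T\le1$ and $ab$ is exceptional. Since $\kappa=0$, the dilation $U_a^+$ acts on $\HH\oplus\DD_T$ and has no spectrum in $(a,b)$. By \eqref{eq:right} and \eqref{eq:left}, both $a$ and $b$ are its eigenvalues. The span of two corresponding eigenvectors contains a nonzero $x\in\HH$. Then $\<Gx,x\>=0$ by \eqref{eq:any dilation}, a contradiction.

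(ii) Both sets lie in $\bbD$. A point $z\in\bbD$ is outside $\widehat W(T)$ exactly when $G$ is nonnegative and injective for some chord through $z$. By Theorem~\ref{th:main}, it is outside $\HHH_1(T)$ exactly when $G\ge0$ and $\min\{s_a,s_b\}=0$ for some chord through $z$. The second condition implies the first, by Lemma~\ref{le:singular}, because $R_a$ and $R_b$ are injective. Hence $\widehat W(T)\subset\HHH_1(T)$, and each point of $\HHH_1(T)\setminus\widehat W(T)$ lies on an exceptional chord.

Conversely, let $z$ be on an exceptional chord $ab$. For this chord $\min\{s_a,s_b\}\ge1$. For the chord $ba$ we have $\kappa\ge1$, since $G_{ba}=-G_{ab}$. Any other chord through $z$ strictly separates $a$ from $b$. Both points lie in $\overline{W(T)}$, so again $\kappa\ge1$. Thus $z\in\HHH_1(T)$.
\end{proof}

Both obstructions occur already among the operators considered in \cite{BGT}. To see this, let $\mu$ be a purely atomic probability measure on $\bbT$ with infinitely many atoms. Let $M$ be multiplication by $\zeta$ on $L^2(\mu)$, and let $T_\mu$ be its compression to $\{f:\int f\,d\mu=0\}$.

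By Clark's theorem \cite{Clark}, there are an inner function $\theta$ and a unitary identification of $L^2(\mu)$ with $K_{z\theta}=H^2\ominus z\theta H^2$, preserving the constants, under which $Mf=zf$ for $f\in K_\theta=H^2\ominus\theta H^2$. Now $K_{z\theta}\ominus\bbC=MK_\theta$. So $T_\mu$ is unitarily equivalent to the compression of $M$ to $K_\theta$, which is the compressed shift $S_\theta$. In particular $T_\mu\in C_0(1)$.

In both examples $a=1$ and $b=-1$, so that $G=-\im T$.

\begin{example}\label{ex:one}
Let $\mu$ have equal masses at $1$ and $-1$, its other atoms forming a sequence $\zeta_n\to1$ in the open lower half-plane. If $\<T_\mu f,f\>$ is real, then $f$ is carried by $\{1,-1\}$, with $f(1)=-f(-1)$. Hence $W(T_\mu)\cap\bbR=\{0\}$. Functions carried by $\{\zeta_n,\zeta_{n+1}\}$ show that $1\in\overline{W(T_\mu)}$. An open half-plane containing $W(T_\mu)$ must then contain every $t$ with $0<t<1$. These points belong to $W(U)$ for every unitary dilation $U$, but not to $W(T_\mu)$. (Boundary segments of this kind are analyzed in \cite{BT}.)
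\end{example}

\begin{example}\label{ex:two}
Let $\mu$ have mass $1/2$ at $-1$ and mass $2^{-n-1}$ at $\zeta_n=\exp(-i8^{-n})$ for $n\ge1$. Put $T_1=T_\mu$. Only one atom is real, so $G=-\im T_1$ is nonnegative and injective. The functions $f_n=2\chi_{\{-1\}}-2^{n+1}\chi_{\{\zeta_n\}}$ have mean zero, and
\[
\<Gf_n,f_n\>=2^{n+1}\sin8^{-n}\to0,\qquad(M-1)f_n\to-4\chi_{\{-1\}}\quad\text{in }L^2(\mu).
\]
By \eqref{eq:any dilation}, $(R_1f_n)$ has a nonzero limit, and so $s_b\ge1$ for $T_1$. The operator $T_2=-T_1^*$ has the same $G$, with $R_1$ and $R_{-1}$ interchanged; so $s_a\ge1$ for $T_2$.

The real diameter is therefore exceptional for $T=T_1\oplus T_2\in C_0(2)$. In other words, \emph{$W(T)$ lies in the open lower half-plane, while the numerical range of every unitary dilation of $T$ contains all real $t$ with $-1<t<1$.}

Finally, let $U_0$ be multiplication by $\zeta$ on $L^2$ of the lower half-circle, with arc length measure. Then $U_0$ and $U_0\oplus T$ have the same numerical range, namely the open lower half-disc. Halmos' identity is trivially true for the first operator, and it is false for the second. So its validity cannot be decided from the numerical range alone.
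\end{example}

\section{Final remarks}

\noindent{\bf 6.1.\ }
If $a\notin\sigma(T)$, then $V-a$ is bounded below, and $S_a$ is bounded and selfadjoint on $\XX=(V-a)\HH$. In this case $U_a^+=U_a^-$, and this operator has $a$ as an eigenvalue of multiplicity $\dim\DD_T$. For finite defect indices, these are the dilations used by Bercovici and Timotin \cite{BT}, who then reach a support line by a compactness argument. The Friedrichs extension gives a substitute when $a\in\sigma(T)$, and it keeps track of the eigenvalues at the ends of the arc.

\medskip
\noindent{\bf 6.2.\ }
One may ask for a matricial version of \eqref{eq:closed}. Let $W_n(T)$ be the set of all matrices $\Phi(T)$, where $\Phi:C^*(I,T)\to M_n$ is unital and completely positive; then $W_1(T)=\overline{W(T)}$. The identity $W_n(T)=\bigcap_UW_n(U)$ fails already for $n=2$ and a normal matrix $T$. (For a negative result of a similar nature on $C$-numerical ranges, see \cite{DM2, Li}.)

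Let $T$ be the $4\times4$ diagonal matrix with entries $(\pm1\pm i)/8$. Its numerical range contains the disc $|z|\le1/8$. Let $U$ be any unitary dilation. We can write $0=t_1\zeta_1+t_2\zeta_2+t_3\zeta_3$ as a convex combination of points of $\sigma(U)$, with $t_1\ge1/3$. Then $\overline{W(U)}$ contains $\zeta_1$ and $-t_1\zeta_1/(1-t_1)$, and hence $\pm\zeta_1/2$. It also contains $\pm i\zeta_1/8$. Choose states $\rho_\pm,\rho'_\pm$ on $C^*(U)$ with $\rho_\pm(U)=\pm\zeta_1/2$ and $\rho'_\pm(U)=\pm i\zeta_1/8$.

With $E_{12}\in M_2$ the usual matrix unit, write $2\bar\zeta_1E_{12}=\Sigma+i\Sigma'$, where $\Sigma,\Sigma'$ are selfadjoint. Both are unitary. Therefore
\[
\Phi(X)=\sum_\pm\Big(\rho_\pm(X)\,\frac{I\pm\Sigma}{10}+\rho'_\pm(X)\,\frac{2(I\pm\Sigma')}{5}\Big)
\]
is unital and completely positive, and $\Phi(U)=\zeta_1(\Sigma+i\Sigma')/10=E_{12}/5$. Thus $E_{12}/5\in W_2(U)$ for every $U$. It is not in $W_2(T)$, because $\|T\|=\sqrt2/8<1/5$.

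\medskip
\noindent{\bf 6.3.\ }
Theorem~\ref{th:main} includes $k=\infty$, but Corollary~\ref{co:closed} does not, and this cannot be helped. Dey and Mukherjee \cite{DM2} give a contraction with $\Lambda_\infty(T)=\emptyset$ and $0\in\HHH_\infty(T)$. They also prove that $\overline{\Lambda_\infty(T)}=\bigcap_U\overline{\Lambda_\infty(U)}$ whenever $\Lambda_\infty(T)\ne\emptyset$.

\end{document}
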